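\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.05in]{geometry}

\title{Prescribing the cohomology of aperiodic tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\A{\mathbb{A}}
\newcommand{\mc}{\mathcal}
\newcommand{\Om}{\Omega}
\newcommand{\hM}{\widehat{M}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

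\numberwithin{equation}{section}

\keywords{aperiodic tilings; tiling cohomology; dimension groups; orbit equivalence}
\subjclass[2020]{Primary: 37B52; Secondary: 37A20; 46L80; 55N05}

\begin{document}

\begin{abstract}
We show that, above degree one, the cohomology of a repetitive, nonperiodic FLC tiling is essentially arbitrary. In each dimension $d \geq 2$, the groups of degrees $2, \ldots, d-1$ may be prescribed beyond the part forced by the torus, and the ordered group of degree $d$ may be the sum of any countable non-cyclic simple dimension group and any countable torsion group. Hence every minimal homeomorphism of the Cantor set is orbit equivalent to a free $\Z^d$-subshift, and we determine all finitely generated $K$-groups of tiling algebras for $d \geq 3$. In degree one we find an obstruction. Rationally, it is the only restriction on ranks in the plane besides that given by the torus: integers $b_1$, $b_2$ are the Betti numbers of a planar tiling space if and only if $2 \leq b_1 \leq 2b_2$.
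\end{abstract}

\maketitle

\section{Introduction}

The \v{C}ech cohomology of the hull is the principal topological invariant of an aperiodic tiling \cite{Sadun}. It governs deformations of the tiles and the $K$-theory of the tiling $C^*$-algebra. In top degree it is Kellendonk's group of coinvariants of the tiling semigroup \cite{Kel}, which records the frequencies of patches. For a substitution tiling it is computed from the Anderson--Putnam complex \cite{AP}, and Walton and Whittaker \cite{WW} have shown that this complex can itself be recovered from the self-similar tiling semigroup, as its limit space. Here we take up the inverse problem of deciding which groups occur. We consider all repetitive, nonperiodic tilings with finite local complexity (FLC). We show that there are almost no restrictions in degrees two and above, whereas degree one obeys an inequality, which is sharp in the plane.

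On the line the answer is classical. Herman, Putnam and Skau \cite{HPS} proved that the ordered coinvariants of Cantor minimal systems are exactly the countable non-cyclic simple dimension groups, and Sugisaki \cite{Sug} showed that subshifts suffice. In higher dimensions, what is known comes mainly from examples. Every tiling space fibres over the torus $\T^d$ \cite{SW}, whose cohomology it contains. Torsion can occur \cite{GHK,Mat}, the first cohomology can be as small as that of the torus \cite{CS}, and cup products can distinguish spaces with the same groups \cite{LRT}. Giordano, Matui, Putnam and Skau \cite{GMPS} classified minimal Cantor $\Z^d$-systems up to orbit equivalence by a quotient of the top group, but their theorem does not say which values this invariant takes on free actions when $d \geq 2$. Cortez and Petite \cite{CP} realised those of Toeplitz sequences. We know of no general realisation theorem for $d \geq 2$.

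Our main result, Theorem \ref{thm: realisation}, supplies one. Take a countable non-cyclic simple dimension group $D$ with order unit, and countable abelian groups $A_2, \ldots, A_d$, where $A_d$ is a torsion group and the torsion subgroup of $A_2$ is a direct summand. We construct a tiling space $\Om$ with
\[
H^1(\Om) = \Z^d, \qquad H^k(\Om) = H^k(\T^d) \oplus A_k \quad (2 \leq k < d), \qquad H^d(\Om) = D \oplus A_d,
\]
where the order and unit of $H^d(\Om)$ are those given by $D$. This settles the range of the orbit equivalence invariant for free $\Z^d$-actions (Corollary \ref{cor: OE}). It also determines all finitely generated cohomologies with $H^1$ of minimal rank and, for $d \geq 3$, all finitely generated $K$-groups of tiling algebras (Corollaries \ref{cor: fg} and \ref{cor: K}).

The first cohomology cannot be enlarged in the same way. We prove that the Betti numbers of every tiling space of dimension $d \geq 2$ satisfy
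\[
b_1 - d \leq 2 \left( b_2 - \tbinom{d}{2} \right)
\]
(Theorem \ref{thm: inequality}). In the plane this reads $b_1 \leq 2b_2$, and we show that every pair with $2 \leq b_1 \leq 2b_2$ occurs (Theorem \ref{thm: planar}). We do not classify the integral groups when $H^1$ has rank greater than $d$, nor all non-split extensions by torsion in degrees $2$ and $d$. Our tilings are hierarchical, but in general they do not come from a single substitution.

The construction starts from a $\Z^d$-action on a compact space, usually of high dimension, whose suspension has the desired cohomology below degree $d$. We cut this space until it is zero-dimensional, in the spirit of the cut tori of \cite{FHK}. The difference is that the cuts along an orbit are made independently of one another, so that they create cohomology only in degree $d$. The unwanted classes are then detected by finite changes to a tiling, and we cancel them by making such changes inside ever larger cells. Markers and coding are used as in Krieger's embedding theorem \cite{Kri}. The homotopies of Corollary \ref{cor: switching} are akin to those of Poirier and Salo \cite{PS}, and the use of nilpotent towers to approximate homology goes back to Bousfield and Kan \cite{BK}.

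Section \ref{sec: background} fixes notation for tiling spaces, subshifts and ordered groups. The cutting procedure occupies Section \ref{sec: cutting}, and Section \ref{sec: tilings} converts its output into a tiling (Theorem \ref{thm: engine}). In Section \ref{sec: realisation} we build suitable input spaces and prove the realisation theorem. Section \ref{sec: degree one} treats the first Betti number, and Section \ref{sec: examples} gives some examples.

\section{Tiling spaces and their cohomology} \label{sec: background}

Throughout, $d \geq 2$ and $G = \Z^d$. We use the maximum norm, and $B_r(v) \subset G$ is the cube of radius $r$ about $v$. A {\bf tiling space} means the continuous hull of a repetitive, nonperiodic FLC tiling of $\R^d$; see \cite{Sadun,WW} for these terms. Cohomology is \v{C}ech cohomology, with integer coefficients unless stated otherwise, and $b_k$ denotes the rank of $H^k$. We use continuity under inverse limits, and the K\"unneth and universal coefficient theorems for compact pairs \cite{Bre}, without further comment.

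A {\bf $G$-space} is a compact metrisable space $M$ with an action $T$ of $G$. Its {\bf suspension} $(M \times \R^d)/G$ fibres over $\T^d$. We write $H^k_G(M;A)$ for the cohomology of the suspension, and likewise for pairs. There is a spectral sequence $H^p(G;H^q(M;A)) \Rightarrow H^{p+q}_G(M;A)$, in which $A$ may also be a $G$-sheaf. If $M$ is zero-dimensional then $H^k_G(M;A) = H^k(G;C(M,A))$, where $C(M,A)$ consists of the locally constant functions. In particular, $H^d_G(M;A)$ is then $C(M,A)$ modulo the {\bf coboundaries}, which are the sums of functions $f \circ T^v - f$. An integral class is {\bf positive} if it contains a non-negative function. For any $M$, we write $[1] \in H^d_G(M)$ for the image of the generator of $H^d(\T^d)$.

The suspension of a free minimal subshift is a tiling space, whose tiles are labelled unit cubes. Conversely, every tiling space is homeomorphic to such a suspension \cite{SW}. Integration against an invariant measure shows that $H^*(\T^d)$ injects into its cohomology.

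\subsection{Subshifts and markers}

For a subshift $X$, let $X^{[r]}$ be the subshift of all configurations whose patterns on cubes of radius $r$ (their {\bf $r$-patterns}) occur in $X$. A block map on $X$ extends to $X^{[r]}$ for large $r$, and any property that can be checked in windows of bounded size persists for large $r$. This applies to identities between locally constant functions. It also applies to injectivity, since the inverse of an injective block map is a block map.

Two configurations $\xi$, $\zeta$ are {\bf homoclinic} if they differ at finitely many sites. The {\bf charge} of a locally constant function $f$ on such a pair is the finite sum
\begin{equation} \label{eq: charge}
\sum_{v \in G} \big( f(T^v\xi) - f(T^v\zeta) \big).
\end{equation}
It depends only on the class of $f$. We call $f$, or its class, {\bf rigid} if all of its charges vanish. For finite $V \subset G$ we put $f_V = \sum_{v \in V} f \circ T^v$.

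\begin{lemma} \label{lem: products}
On any subshift, a cup product of $d$ classes of degree one is rigid.
\end{lemma}

\begin{proof}
Each class assigns to a configuration, by a local rule, a cellular $1$-cocycle $a_i$ on the cubical decomposition of $\R^d$. Write $a_1 = \delta \alpha$, so that the product is $\delta(\alpha \cup a_2 \cup \cdots \cup a_d)$. The complement of a cube is connected, so the primitives $\alpha$ for two homoclinic configurations can be chosen to agree outside a cube. The two products then differ by the coboundary of a finitely supported cochain, which has sum zero.
\end{proof}

A subset of $G$ is {\bf $L$-separated} if its points are more than $L$ apart. A free zero-dimensional $G$-space has an {\bf $L$-marker set}: a clopen set which each orbit visits at a maximal $L$-separated set of times, called {\bf markers}. To find one, partition the space into clopen sets with $L$-separated returns and select from them greedily, as in \cite{Kri}. Assign each site to the marker within distance $L/2$ if there is one, and otherwise to the lexicographically least marker within distance $L$. The sites assigned to $v$ form its {\bf cell}.

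The cell of $v$ lies between $B_{L/2}(v)$ and $B_L(v)$ and is a Boolean combination of boundedly many cubes of radius at most $L$, so its boundary has size $O(L^{d-1})$. Therefore, as $L \to \infty$, the averages of a continuous function over cells approach the set of its integrals against invariant measures, uniformly. Moreover, a locally constant function is cohomologous to the function which places at each marker the sum over its cell. In particular, a class is positive if all of its integrals are strictly positive.

\subsection{Ordered groups}

By a {\bf simple ordered group} we mean a countable ordered abelian group $D$ with unit $u$ such that $D$ modulo torsion is a non-cyclic simple dimension group, and $x \neq 0$ is positive exactly when $\psi(x) > 0$ for all $\psi \in S$. Here $S$ is the compact convex set of {\bf states}, the positive homomorphisms $\psi \colon D \to \R$ with $\psi(u) = 1$. Every countable non-cyclic simple dimension group with order unit is of this kind. The functions $\psi \mapsto \psi(x)$, for $x \in D$, are uniformly dense in the continuous affine functions on $S$ \cite[Chapter 14]{Goo}.

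\begin{lemma} \label{lem: weights}
Let $x \in D^q$, and let $U \subset \R^q$ be an open set containing $\psi(x)$ for all $\psi \in S$. There are finitely many points $\kappa_j \in U$ and continuous affine functions $w_j \geq 0$ on $S$ such that $\sum w_j = 1$ and $\psi(x) = \sum w_j(\psi) \kappa_j$.
\end{lemma}

\begin{proof}
We may assume that $D$ is torsion-free. By \cite{EHS}, it is a direct limit of groups $\Z^{k_i}$, with the usual order and with order units $u^i$ mapping to $u$. Represent $x$ by compatible tuples $x^i$, for large $i$. The $j$th normalised coordinate is a state of $\Z^{k_i}$, with value $\kappa^i_j = x^i_j/u^i_j$ on $x^i$. A limit point of such states as $i \to \infty$ is a state of $D$, so for large $i$ every $\kappa^i_j$ lies in $U$. Take $w_j(\psi) = u^i_j \psi(e_j)$, where $e_j$ is the image of the $j$th basis vector.
\end{proof}

\section{Zero-dimensional models} \label{sec: cutting}

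Let $M$ be a $G$-space, and let $M = M_i^0 \cup M_i^1$ be countably many covers by pairs of closed sets. The associated {\bf cut space} is
\[
\hM = \{ (m,\omega) \mid m \in M,\ \omega(i,v) \in \{0,1\} \text{ and } T^v m \in M_i^{\omega(i,v)} \text{ for all } i \text{ and all } v \in G \},
\]
with its equivariant projection $p \colon \hM \to M$. Two points in the same fibre are {\bf twins} if their coordinates $\omega$ differ in finitely many places. The sum \eqref{eq: charge} is finite on twins, and we still call it the charge.

\begin{lemma} \label{lem: cutting}
Suppose that $\hM$ is zero-dimensional and $A$ is an abelian group. Then $p^* \colon H^k_G(M;A) \to H^k_G(\hM;A)$ is bijective for $k < d$ and injective for $k = d$. Its image contains the class of every $f \in C(\hM,A)$ with zero charge on all twins.
\end{lemma}

\begin{proof}
The fibres of $p$ are compact and totally disconnected, so $H^*_G(\hM;A) = H^*_G(M;\mc{F})$ for the sheaf $\mc{F} = p_*A$. The fibre over $m$ is $\{0,1\}^{\mc{I}(m)}$, where $\mc{I}(m) = \{(i,v) \mid T^v m \in M_i^0 \cap M_i^1\}$. A germ at $m$ is thus, uniquely, a finite sum $\sum a_I \omega_I$, where $a_I \in A$ and $\omega_I$ is the product of the coordinates in a finite set $I \subseteq \mc{I}(m)$. At a nearby point $m'$, one substitutes constants for the variables outside $\mc{I}(m')$. Hence the germs of degree at most $j$ form a subsheaf $\mc{F}_j$, with $\mc{F}_0 = A$. Taking coefficients of top degree gives
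\[
\mc{F}_j / \mc{F}_{j-1} \cong \bigoplus_{|I| = j} A_{Z_I},
\]
where $A_{Z_I}$ is the constant sheaf on the closed set $Z_I = \{m \mid I \subseteq \mc{I}(m)\}$.

For $j \geq 1$, the group $G$ permutes the summands freely, so the groups $H^q(M;\mc{F}_j/\mc{F}_{j-1})$ are induced $G$-modules. By Poincar\'e duality for $G$, an induced module has cohomology only in degree $d$. Thus $H^k_G(M;\mc{F}_j/\mc{F}_{j-1})$ vanishes for $k < d$, and for $k = d$ it is $\bigoplus C(Z_I,A)$, summed over orbit representatives. Since $\mc{F} = \varinjlim \mc{F}_j$, the first claim follows from the long exact sequences.

Now fix $m$ and a finite non-empty $I \subseteq \mc{I}(m)$. Recording at each $T^v m$ the coefficient of the corresponding translate of $\omega_I$ defines a map of $G$-sheaves $\mc{F} \to \bigoplus_v A_{\{T^v m\}}$. It lands in the direct sum because a section involves only finitely many variables locally. It induces a map
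\[
\mathrm{ev}_{m,I} \colon H^d_G(M;\mc{F}) \to H^d(G;A[G]) = A,
\]
which sends $[f]$ to the sum over $v$ of the coefficient of $\omega_I$ in $f \circ T^v$ on $p^{-1}(m)$. By inclusion--exclusion, this is an alternating sum of charges on twins. Suppose that these charges all vanish and that $[f]$ comes from $\mc{F}_j$ with $j \geq 1$. For $|I| = j$, the $I$-component of the image of $[f]$ in $\bigoplus C(Z_I,A)$ is the function $m \mapsto \mathrm{ev}_{m,I}[f] = 0$. So $[f]$ comes from $\mc{F}_{j-1}$ and, by induction, from $\mc{F}_0$.
\end{proof}

\begin{corollary} \label{cor: switching}
Let $X$ and $X'$ be subshifts and let $h \colon X' \times \{0,1\}^G \to X$ be a block map. Its restrictions $h_0, h_1 \colon X' \to X$ to the two constant configurations induce the same map on $H^k_G$ for $k < d$, and on rigid classes in $H^d_G$.
\end{corollary}

\begin{proof}
The space $X' \times \{0,1\}^G$ is the cut space of the cover $X' = X' \cup X'$. By Lemma \ref{lem: cutting}, $h^*$ sends the classes in question into the image of $p^*$, on which any two equivariant sections of $p$ induce the same map.
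\end{proof}

A $G$-space has the {\bf small boundary property} if it has a base of open sets whose boundaries are null for all invariant measures. We call it {\bf uniformly connected} if for each $\varepsilon > 0$ there is an $s$ such that any two points are joined by a chain $m_0, \ldots, m_s$ with $\mathrm{dist}(T^v m_i, T^v m_{i+1}) \leq \varepsilon$ for all $i$ and all $v \in G$.

\begin{definition} \label{def: admissible}
A $G$-space $M$ is {\bf admissible} if:
\begin{enumerate}
\item it is free, and has zero entropy and the small boundary property;
\item $H^{d+1}_G(M)$ is torsion-free;
\item each element of $E = H^d_G(M)$ has a non-trivial integer multiple which is a sum of products of classes of degree one;
\item either $M$ is uniformly connected and $E$ has rank one (the {\bf connected case}), or $M$ is minimal and uniquely ergodic (the {\bf minimal case}).
\end{enumerate}
\end{definition}

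For admissible $M$ we form $\hM$ from the covers $\overline{U}_i \cup (M \setminus U_i)$, where $(U_i)$ is a countable base with null boundaries. Then $\omega$ determines $m$, so $\hM$ is zero-dimensional, and it is free. The map $p$ is one-to-one almost everywhere for every invariant measure. So $\hM$ has zero entropy, by the variational principle, and it is uniquely ergodic in the minimal case. We regard $E$ as a subgroup of $H^d_G(\hM)$. In both cases, all invariant measures define the same homomorphism $\tau \colon E \to \R$.

Each clopen partition of $\hM$ defines a subshift factor $Y$, and $\hM$ is the inverse limit of the spaces $Y^{[r]}$ as the partition is refined and $r$ grows. We use the same letter for a point of $\hM$ and its image in $Y$.

\begin{lemma} \label{lem: rigid}
The group $E$ is the direct limit of the groups of rigid classes in $H^d_G(Y^{[r]})$. If all charges of $f \in C(\hM,\Z^N)$ on twins lie in a subgroup $\Lambda \subseteq \Z^N$, then $f = e + g$ for locally constant functions $e$ and $g$ such that $[e] \in E^N$ and $g$ takes values in $\Lambda$.
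\end{lemma}

\begin{proof}
Twins are homoclinic in $Y$, so rigid classes map into $E$ by Lemma \ref{lem: cutting}. Conversely, a relation as in Definition \ref{def: admissible}(3) already holds on some $Y^{[r]}$, where Lemma \ref{lem: products} shows that the class is rigid. For the second claim put $A = \Z^N/\Lambda$. By Lemma \ref{lem: cutting}, the class of $f$ modulo $\Lambda$ comes from $H^d_G(M;A)$, which equals $E \otimes A$ because $H^{d+1}_G(M)$ is torsion-free. Lift it to $E^N$, choose a representative, and add a lift of the coboundary by which the two functions differ modulo $\Lambda$. The result is the required $e$.
\end{proof}

\begin{lemma} \label{lem: gluing}
Let $Y$ be a subshift factor of $\hM$ and let $r \geq 1$. There is an $s$ with the following property. For each cube $Q$ and each $y' \in \hM$ there is a neighbourhood $U$ of $p(y')$ such that, for all $y \in p^{-1}(U)$, some element of $Y^{[r]}$ agrees with $y'$ on $Q$ and with $y$ at all sites further than $s$ from $Q$. In the connected case we may take $U = M$.
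\end{lemma}

\begin{proof}
For some $j$, the subshift $Y$ is a block image of the factor given by the coordinates $\omega(i,\cdot)$ with $i \leq j$. After enlarging $r$ and $Q$ by a fixed amount, we may assume that $Y$ is this factor. Consider the finitely many closed sets $T^{-v}M_i^a$ with $i \leq j$ and $|v| \leq r$. By compactness there is an $\varepsilon > 0$ such that any of them which all meet one set of diameter at most $\varepsilon$ have a common point.

In the connected case, join $p(y')$ to $p(y)$ by a chain $m_0, \ldots, m_s$ for the constant $\varepsilon/2r$, and lift it to points $y_0 = y', y_1, \ldots, y_s = y$. At a site $v$, use the symbol of $y_{n(v)}$, where $n(v) = \min(s,\mathrm{dist}(v,Q))$. The points $T^v m_{n(v')}$, for $v' \in B_r(v)$, form a set of diameter at most $\varepsilon$. So the closed sets specified by the $r$-pattern at $v$ have a common point, and this pattern occurs in $Y$.

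In general, let $U$ consist of the $m$ with $\mathrm{dist}(T^v m, T^v p(y')) < \varepsilon$ for all $v$ within $r$ of $Q$. Use $y'$ on $Q$ and $y$ elsewhere, and argue in the same way.
\end{proof}

\section{From admissible spaces to tilings} \label{sec: tilings}

Fix an admissible space $M$, and a simple ordered group $D$ which is {\bf compatible} with it. This means that $D$ contains $E$, with $[1] = u$, that $D/E$ is torsion-free, and that every state of $D$ restricts to $\tau$ on $E$. We shall construct a tiling space with the cohomology of $M$ below degree $d$ and with top group $D$.

\subsection{Levels}

\begin{definition}
A {\bf level} consists of a clopen partition of $\hM$, with subshift factor $Y$; an $L$-marker set which is a union of members of the partition; a tuple $x \in D^q$ which is linearly independent modulo $E$; and a number $\delta > 0$ such that every cell has more than $4/\delta$ sites. We allow $q = 0$.
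\end{definition}

Given a level, let $K \subset \R^q$ be the open $\delta$-neighbourhood of the convex set $\{\psi(x) \mid \psi \in S\}$. The subshift $X$ of the level consists of all triples $(y,c,w)$ in which:
\begin{enumerate}
\item $y \in Y$;
\item the {\bf labelling} $c \colon G \to \Z^q$ vanishes off the markers of $y$, and $c(v) \in |V| K$ for a marker $v$ with cell $V$;
\item the {\bf ink} $w \colon G \to \{0,1,2\}$ has $L$-separated support.
\end{enumerate}
The labels will represent the classes $x$, and the ink will store the next level. An {\bf ink cluster} is a component of the support of $w$, when sites at distance $L+1$ are joined. Fix a state $\psi_0$ and define a block map $\beta \colon Y \to X$ by using no ink and giving each cell $V$ the label $\lfloor |V| \psi_0(x) \rfloor$. We call the configurations $\beta(y)$ {\bf backgrounds}.

Now fix $r \geq 10L$ and put $\bX = X^{[r]}$. Let $F \colon \bX \to \Z^N$ be the indicator vector of the $r$-pattern at the origin, and let $\ell \colon \Z^N \to \Z^q$ be the linear map with $\ell \circ F = c(0)$. An {\bf alteration of $\zeta$ inside $V$} is a configuration $\xi \in \bX$ which differs from $\zeta$ only at sites further than $2r$ from the complement of the finite set $V$. The charge of $F$ on this pair is $F_V(\xi) - F_V(\zeta)$. Alterations inside disjoint sets can be made simultaneously.

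Let $\Lambda \subseteq \Z^N$ be generated by the charges of $F$ on all alterations of backgrounds. A background label may be increased by any basis vector, so $\ell(\Lambda) = \Z^q$. By Lemma \ref{lem: rigid}, on $\hM$ we have
\begin{equation} \label{eq: split}
F \circ \beta = e + g, \qquad [e] \in E^N, \quad g \text{ with values in } \Lambda.
\end{equation}
Let $\A$ be the affine space $\tau[e] + \R\Lambda$, where $\R\Lambda$ is the real span. Call $t \in \R^N$ {\bf attainable} if, for every $\varepsilon > 0$ and all sufficiently large cubes $Q$, every background has an alteration $\xi$ inside $Q$ with $|F_Q(\xi)/|Q| - t| < \varepsilon$. The set $C$ of attainable vectors is compact, and lies in $\A$ by \eqref{eq: split}. Dividing a large cube into smaller ones shows that $C$ is convex.

A {\bf block} is a pattern $\xi|_Q$, where $\xi$ is an alteration of a background $\zeta$ inside a cube $Q$. Then $\zeta|_Q$ is also a block. In any element of $\bX$, a translate of one of these two blocks may be exchanged for the other, which changes the sum of $F$ by plus or minus the charge.

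\begin{lemma} \label{lem: attainable}
\begin{enumerate}
\item For each block there are $t \in C$ and $\gamma > 0$ such that the alterations attaining $t$ can be chosen to contain at least $\gamma|Q|$ disjoint copies of the block in $Q$.
\item The interior of $\ell(C)$ contains $\psi(x)$ for every $\psi \in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $r'$, the map $\beta$ extends to a block map $Y^{[r']} \to \bX$. So Lemma \ref{lem: gluing}, followed by an exchange, inserts a given block into a background, changing nothing beyond a collar of fixed width. In the connected case this can be done anywhere. In the minimal case it can be done at each visit to an open subset of $\hM$ of positive measure. Also, if $\kappa$ is within $\delta/2$ of some $\psi(x)$, we may change any labels to $\lfloor |V|\kappa \rfloor$, which is within $|V|\delta/4$ of $|V|\kappa$.

In the connected case, any limit of the averages of $F$ over blocks of growing size is attainable, since a much larger cube can be almost filled with copies of such a block. Apply this, after passing to a subsequence, to large blocks made by inserting a regular grid of copies of the given block. This proves (1). Large blocks made by changing labels give a point of $\ell(C)$ within $\delta/4$ of $\kappa$.

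In the minimal case, shrink the open set to a clopen set of positive measure, with widely separated returns, on which the same insertion can always be used. Inserting at every visit defines a continuous equivariant map $\beta' \colon \hM \to \bX$. By unique ergodicity, making only those insertions which lie well inside $Q$ attains $\int F \circ \beta'$, with a positive density of copies. This proves (1), and the same argument applies to the change of labels.

In both cases, the closed convex set $\ell(C)$ comes within $\delta/4$ of every point of the ball of radius $\delta/2$ about $\psi(x)$. By the separation theorem, it contains the open ball of radius $\delta/4$ about $\psi(x)$.
\end{proof}

Exchanging the copies in (1) moves $t$ by $\gamma$ times a charge, so $C$ has non-empty interior $C^\circ$ in $\A$. All coordinates are non-negative on $C$. Hence (1) also shows that
\begin{equation} \label{eq: positive}
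\text{an $r$-pattern occurring in an alteration of a background has positive coordinate on $C^\circ$.}
\end{equation}

The next lemma upgrades approximate frequencies to exact counts. Given $\varepsilon$ and $L'$, a {\bf message} at $v$ is a function from $(v + (L+1)G) \cap B_{\varepsilon L'}(v)$ to $\{1,2\}$.

\begin{lemma} \label{lem: filling}
For each compact $C' \subset C^\circ$ there is an $\varepsilon > 0$ such that the following holds for all large $L'$. Let $V$ be the cell of a point $v$ in a maximal $L'$-separated set, let $\zeta$ be a background, and let $t \in F_V(\zeta) + \Lambda$ with $t/|V|$ within $\varepsilon$ of $C'$. For any message at $v$, there is an alteration $\xi$ of $\zeta$ inside $V$ with $F_V(\xi) = t$, in which the message is one ink cluster and the other clusters have size bounded independently of $L'$.
\end{lemma}

\begin{proof}
Choose $k$ exchangeable pairs of blocks whose charges $\lambda_1, \ldots, \lambda_k$ generate $\Lambda$. Lemma \ref{lem: attainable} gives vectors $t_1, \ldots, t_{2k}$ for these blocks, and a common $\gamma$. Fix $\eta \in (0,1/2k)$ so small that every point of $C'$ has the form $\eta \sum t_i + (1-2k\eta)t'$ with $t' \in C$. Below, implied constants are independent of $\varepsilon$ and $L'$.

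Given a small $\varepsilon$, choose a finite $\varepsilon$-dense subset of $C$. Then choose a side length such that these points and the $t_i$ are attained to within $\varepsilon$ in every cube of that side. Tile $G$ by such cubes, and keep those which lie in $V$ and miss $B_{\varepsilon L'}(v)$. For large $L'$ they cover all but $O(\varepsilon|V|)$ sites of $V$. Decompose a point of $C'$ nearest to $t/|V|$ as above. Alter a proportion $\eta + O(\varepsilon)$ of the cubes to attain each $t_i$, alter the remainder to approximate $t'$, and write the message.

The resulting alteration $\xi$ has $t - F_V(\xi) \in \Lambda$, of size $O(\varepsilon|V|)$. So this difference is $\sum n_i \lambda_i$ with integers $n_i = O(\varepsilon|V|)$. Each of the $2k$ blocks has at least $\gamma(\eta - O(\varepsilon))|V|$ copies, all disjoint. If $\varepsilon$ is small enough, we can make $|n_i|$ exchanges of the $i$th kind in the required direction. Apart from the message, all ink lies more than $2r$ inside the cubes of fixed side.
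\end{proof}

We now decide which elements of $D$ the $r$-patterns are to represent.

\begin{lemma} \label{lem: target}
There is a $z \in D^N$, of the form $z = [e] + \sum y_j \lambda_j$ with $y_j \in D$ and $\lambda_j \in \Lambda$, such that $\ell(z) = x$ and $\psi(z) \in C^\circ$ for all $\psi \in S$.
\end{lemma}

\begin{proof}
By convexity, $\ell(C^\circ)$ is the interior of $\ell(C)$. Apply Lemma \ref{lem: weights} to this open set, and lift the points $\kappa_j$ to $C^\circ$. This gives a continuous affine map $h \colon S \to C^\circ$ with $\ell(h(\psi)) = \psi(x)$. Choose a basis $(\lambda_j)$ of $\Lambda$ such that $\ell$ sends the first $q$ vectors to the standard basis and the others to zero. Write $h = \tau[e] + \sum h_j \lambda_j$. For $j \leq q$ put $y_j = x_j - \ell([e])_j$, so that $\psi(y_j) = h_j(\psi)$. For $j > q$, use density to choose $y_j$ with $\psi(y_j)$ uniformly close to $h_j(\psi)$. Since $h(S)$ is compact, a close enough choice suffices.
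\end{proof}

\begin{proposition} \label{prop: next level}
Let $\Phi \subset D$ be finite. There are a level, with data $Y'$, $L'$, $x'$, $\delta'$ and subshift $X'$, and an injective block map $\Psi \colon X' \to \bX$, such that $E$ and $x'$ generate a group containing $\Phi$, and:
\begin{enumerate}
\item $\Psi(y,c,w)$ is obtained from $\beta(y)$ by an alteration inside each cell of the new level;
\item each $r$-pattern occurring in the image of $\Psi$ occurs in every such cell, and the corresponding coordinate of $z$ is strictly positive;
\item $F \circ \Psi$ is cohomologous to $e' + \sum c_j(0) \mu_j$, where $\mu_j \in \Z^N$, the function $e'$ is defined and rigid on $Y'^{[r']}$ for large $r'$, and $z = [e'] + \sum x'_j \mu_j$.
\end{enumerate}
The new partition may be taken to refine any given one. Once $x'$ is chosen, $\delta'$ may be taken arbitrarily small.
\end{proposition}

\begin{proof}
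As $D/E$ is torsion-free, $\Phi$ and the $y_j$ of Lemma \ref{lem: target} generate a free abelian group modulo $E$. Let $x'$ lift a basis. Expanding the $y_j$, and absorbing their components in $E$ into $e$, gives
\[
z = [e'] + \sum x'_j \mu_j, \qquad F \circ \beta = e' + g',
\]
where $[e'] \in E^N$, $\mu_j \in \Lambda$, and $g'$ has values in $\Lambda$. The affine map $\kappa \mapsto \tau[e'] + \sum \kappa_j \mu_j$ has values in $\A$ and sends $\psi(x')$ to $\psi(z)$. For small $\delta'$, it therefore sends the closure of the new set $K'$ to a compact set $C' \subset C^\circ$.

Next choose a clopen partition $\mc{Q}$, refining the old one and any given one, on whose members $e'$ is constant. By Lemma \ref{lem: rigid}, we may take it so fine that the rigidity in (3) holds. Only now choose $L'$ large, and define $Y'$ by refining $\mc{Q}$ with an $L'$-marker set. For $(y,c,w) \in X'$ and a cell $V$ with marker $v$, put
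\[
t(V) = e'_V(y) + \sum c_j(v) \mu_j.
\]
Then $t(V) \in F_V(\beta(y)) + \Lambda$, and the distance from $t(V)/|V|$ to $C'$ tends to zero uniformly as $L' \to \infty$. So Lemma \ref{lem: filling} applies.

The number of $L'$-patterns of $X'$ is $\exp(o(L'^d))$. Indeed, $\mc{Q}$ has zero entropy, and the markers, labels and ink occupy boundedly many sites of such a pattern, so they contribute a factor polynomial in $L'$. The number of messages is exponential in $L'^d$. Hence we can assign distinct messages to these patterns. Define $\Psi$ by altering $\beta(y)$ inside each cell $V$ so that the sum of $F$ is $t(V)$ and the message is that of the $L'$-pattern at $v$. Up to translation there are finitely many local situations, and fixing one alteration for each makes $\Psi$ a block map. It is injective, because the large ink clusters reveal the markers and their $L'$-patterns, which cover $G$.

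Property (1) holds by construction. An $r$-pattern sees the changes in at most one cell, so (2) follows from \eqref{eq: positive} for large $L'$. The two functions in (3) have equal sums over every cell, so they are cohomologous.
\end{proof}

\subsection{The limit}

\begin{theorem} \label{thm: engine}
Let $M$ be an admissible $G$-space and $D$ a compatible simple ordered group. There is a free minimal subshift $\Sigma$ with $H^k_G(\Sigma) \cong H^k_G(M)$ for $k < d$, compatibly with the maps from $H^k(\T^d)$, and with $H^d_G(\Sigma) \cong D$ as ordered groups with unit.
\end{theorem}

\begin{proof}
Enumerate $D$. Begin with any level having $q = 0$, and apply Proposition \ref{prop: next level} repeatedly, indexing the data by $n$. At step $n$, let $\Phi$ consist of the first $n$ elements of $D$ and let the new partition have mesh less than $1/n$. Take $\delta_{n+1}$ so small that
\begin{equation} \label{eq: delta}
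\delta_{n+1} \|k\|_1 < 1/n \quad \text{whenever } a + k \cdot x_{n+1} \in \Phi \text{ with } a \in E,\ k \in \Z^{q_{n+1}}.
\end{equation}
Then choose $r_{n+1} > \max(r_n, 10L_{n+1})$, and put $\bX_n = X_n^{[r_n]}$ and $\bY_n = Y_n^{[r_n]}$. We take $r_{n+1}$ so large that $\Psi_n$ extends to an injection $\bX_{n+1} \to \bX_n$ still satisfying (1)--(3), that the background map extends to $\beta_n \colon \bY_{n+1} \to \bX_n$, and that an $r_{n+1}$-pattern determines the central $n$-pattern of its image in $\bX_1$. Write $\pr \colon \bX_n \to \bY_n$ for the projection. Then $\hM = \varprojlim \bY_n$, with bonding maps $\pr \circ \beta_n$.

Let $\Sigma = \varprojlim (\bX_n,\Psi_n)$. The maps are injective, so $\Sigma$ is a non-empty subshift of $\bX_1$. It is minimal by (2). It is free because, for each $v \neq 0$, some $\bY_n$ has no point of period $v$.

By (1), the alterations in different cells can be switched on and off independently, according to the value at the marker of a configuration in $\{0,1\}^G$. By Corollary \ref{cor: switching}, $\Psi_n$ and $\beta_n \circ \pr$ therefore induce the same map in degrees $k < d$ and on rigid classes. So for $k < d$, the maps $\pr^*$ and $\beta_n^*$ identify $\varinjlim H^k_G(\bX_n)$ with $\varinjlim H^k_G(\bY_n)$. By Lemma \ref{lem: cutting}, the latter is $H^k_G(M)$.

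In degree $d$, let $E_n \subseteq H^d_G(\bY_n)$ be the group of rigid classes, so that $E = \varinjlim E_n$. Put $D_n = E_n \oplus \Z^{q_n}$ and define
\[
\theta_n \colon D_n \to H^d_G(\bX_n), \quad (a,k) \mapsto \pr^* a + [k \cdot c(0)], \qquad \iota_n \colon D_n \to D, \quad (a,k) \mapsto a + k \cdot x_n.
\]
By (3), there is a $\tilde{z}_n \in (D_{n+1})^{N_n}$ with $\theta_{n+1}(\tilde{z}_n) = \Psi_n^*[F_n]$ and $\iota_{n+1}(\tilde{z}_n) = z_n$. Map $D_n$ to $D_{n+1}$ by $(a,k) \mapsto (a,0) + k \cdot \ell_n(\tilde{z}_n)$, where $a$ also denotes its image in $E_{n+1}$. These maps are compatible with the $\iota_n$, since $\ell_n(z_n) = x_n$. They are compatible with the $\theta_n$, by the previous paragraph and the identity $\ell_n \circ F_n = c(0)$. We obtain homomorphisms
\[
D \xleftarrow{\ \iota\ } \varinjlim D_n \xrightarrow{\ \theta\ } H^d_G(\Sigma).
\]
The map $\iota$ is surjective by the choice of $\Phi$, and injective because $x_n$ is independent modulo $E$. The map $\theta$ is surjective because every element of $C(\Sigma,\Z)$ is a combination of the coordinates of some $F_n$. Suppose that $\theta_n(a,k) = 0$. Computing the charge when one label is changed gives $k = 0$, and applying $\beta_n^*$ then shows that $a$ vanishes in $E_{n+1}$. So $\theta$ is injective. Both maps respect the unit.

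It remains to compare the orders. A non-zero, non-negative function on $\Sigma$ is a non-empty sum of coordinates of some $F_n$, for patterns which occur. By (2), its class is strictly positive in $D$. Conversely, let $b \in D$ be strictly positive and let $\mu$ be an invariant measure on $\Sigma$. A class $a \in E$ is pulled back from $\bY_n$ for all large $n$, and limits of invariant measures on the $\bY_n$ are invariant measures on $\hM$. So $a$ has integral $\tau(a)$. The integral of the label function of level $n+1$ lies in the closure of $K_{n+1}$. By \eqref{eq: delta}, for large $n$ the integral of $b$ is thus within $1/n$ of $\psi(b)$ for some $\psi \in S$. It is therefore at least $\min_\psi \psi(b) > 0$, and so $b$ is positive in $H^d_G(\Sigma)$.
\end{proof}

\section{The realisation theorem} \label{sec: realisation}

We now build admissible spaces from three ingredients. The first carries the trivial action.

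\begin{lemma} \label{lem: continua}
Let $A$ be a countable abelian group and $k \geq 1$, with $A$ torsion-free if $k = 1$. There is a finite-dimensional continuum whose reduced cohomology is $A$ in degree $k$ and zero otherwise.
\end{lemma}

\begin{proof}
For $k = 1$, write $A$ as an increasing union of free abelian groups of finite rank, and take an inverse limit of bouquets of circles. For $k = 2$, write $A$ as the cokernel of an injective endomorphism $(n_{ij})$ of $\bigoplus_{\mathbb{N}} \Z$, which is the first cohomology of the Hawaiian earring. Map the $i$th circle of the earring to the loop running $n_{ij}$ times around the $j$th circle, for $j = 1, 2, \ldots$ in turn. This is continuous because the columns are finitely supported, and its mapping cone is as required. For larger $k$, suspend.
\end{proof}

The second ingredient makes the unit divisible without changing the lower cohomology. We write $\widehat{\Z}$ for the profinite integers and $CJ$ for the cone on $J$.

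\begin{lemma} \label{lem: join}
Let $\Z \subseteq E_0 \subseteq \Q$ be a subgroup. There is a connected, finite-dimensional $G$-space $J$, whose action extends continuously to $\widehat{\Z}^d$, such that $H^k(\T^d) \to H^k_G(J)$ is an isomorphism for $k \neq d$ and is the inclusion $\Z \subseteq E_0$ for $k = d$. Moreover, $H^*(CJ,J)$ is torsion-free and concentrated in degree $d$.
\end{lemma}

\begin{proof}
Let $O_1$ be the odometer (or finite cycle) dual to $E_0/\Z$. Its suspension $P_1$ has first cohomology $E_0$. Let $O_2, \ldots, O_d$ be copies of the odometer $\widehat{\Z}$, and let $J$ be the join $O_1 * \cdots * O_d$, with the $i$th generator of $G$ acting on $O_i$. The last claim holds because $(CJ,J)$ is the product of the pairs $(CO_i,O_i)$.

We compute $H^*_G(J)$ by induction, starting from $d = 1$. Let $P_2$ be the suspension of the $\Z^{d-1}$-space $O_2 * \cdots * O_d$. It has the cohomology of $\T^{d-1}$, except for $\Q$ in top degree. The suspension of $J$ is the double mapping cylinder of
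\[
P_1 \times \T^{d-1} \longleftarrow P_1 \times P_2 \longrightarrow \T \times P_2.
\]
In each K\"unneth bidegree other than $(1,d-1)$, one of the two maps induces an isomorphism. So the Mayer--Vietoris map is onto, with kernel the corresponding part of $H^*(\T^d)$. In bidegree $(1,d-1)$ it is the difference map $E_0 \oplus \Q \to \Q$, which is onto with kernel $E_0$.
\end{proof}

A class on a space with trivial action comes with all of its products with $H^*(\T^d)$. The third ingredient removes these products. For a finitely generated torsion-free nilpotent group we shall use two standard facts. Its rational cohomology is that of its Malcev Lie algebra \cite{Nom}. Its cohomology with coefficients in $\Z/p$ is that of its pro-$p$ completion, a property shared by right-angled Artin groups \cite{Lor}.

\begin{lemma} \label{lem: nil}
There is a connected $G$-space $W$ with a fixed point $w_0$, which is an inverse limit of smooth actions on closed manifolds, such that $H^k_G(W,w_0)$ is $\Z$ for $k = 1$ and zero otherwise.
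\end{lemma}

\begin{proof}
Let $\Gamma$ be the free product $G * \Z$, a right-angled Artin group. Its largest quotient $\Gamma_s$ of nilpotency class $s$ is torsion-free \cite{DK}. Let $W_s$ be the nilmanifold of the kernel of $\Gamma_s \to G$, on which $G$ acts by the automorphisms induced by conjugation. The suspension of $W_s$ is a $K(\Gamma_s,1)$. For $W = \varprojlim W_s$, it suffices to show that the surjection
\[
\varinjlim H^*(\Gamma_s;R) \to H^*(\Gamma;R) = H^*(\T^d \vee S^1;R)
\]
is bijective for $R = \Z$. By the Bockstein sequences, it is enough to check $R = \Z/p$ and $R = \Q$.

For $\Z/p$, both sides are the cohomology of the pro-$p$ completion of $\Gamma$. For $\Q$, the Malcev Lie algebra of $\Gamma_s$ is $\lie/\lie_{>s}$, where $\lie$ is the free product of the abelian Lie algebras $\Q^d$ and $\Q$, graded by bracket length. Cochains of any fixed weight stabilise as $s$ grows. So the left side is the graded dual of $H_*(\lie)$, which in positive degrees is the sum of the homologies of the two free factors. The dimensions therefore agree.
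\end{proof}

\begin{theorem} \label{thm: realisation}
Let $d \geq 2$ and let $D$ be a countable non-cyclic simple dimension group with order unit $u$. Let $A_2, \ldots, A_d$ be countable abelian groups such that $A_d$ is a torsion group and the torsion subgroup of $A_2$ is a direct summand. There is a repetitive, nonperiodic tiling of $\R^d$ by unit cubes with finitely many labels, meeting face to face, whose hull $\Om$ has
\[
H^1(\Om) = H^1(\T^d), \qquad H^k(\Om) \cong H^k(\T^d) \oplus A_k \quad (2 \leq k < d), \qquad H^d(\Om) \cong D \oplus A_d.
\]
The summands $H^k(\T^d)$ are pulled back from the torus, $[1]$ corresponds to $(u,0)$, and a non-zero class $(x,a)$ is positive exactly when $x > 0$.
\end{theorem}

\begin{proof}
Let $J$ be given by Lemma \ref{lem: join} for $E_0 = D \cap \Q u$. By taking wedges in Lemma \ref{lem: continua}, we find pointed continua $Z$ and $Z'$ with the following reduced cohomology and no other. The group $H^1(Z)$ is $A_2$ modulo torsion, and $H^{k-1}(Z) = A_k$ for $3 \leq k < d$. The group $H^k(Z')$ is the torsion subgroup of $A_k$ for $k \in \{2,d\}$. Give both spaces the trivial action.

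Let $P$ be the smash product $Z \wedge W$, with base point $*$. By the K\"unneth theorem, $H^k_G(P,*) = \widetilde{H}^{k-1}(Z)$. Non-equivariantly, $H^k(P,*)$ vanishes for $k \leq 1$, and $H^2(P,*) = H^1(Z) \otimes H^1(W)$ is torsion-free. Thus the cohomology of $(CJ,J) \times (P,*)$ vanishes below degree $d+2$ and is torsion-free in that degree. By the spectral sequence, the same holds equivariantly. The long exact sequence now shows that $H^k_G(P,*) \to H^k_G(J \times P, J \times *)$ is bijective for $k \leq d$. As $H^{d+1}_G(P,*) = 0$, it also shows that the target is torsion-free for $k = d+1$. Since $J$ is an equivariant retract of $J \times P$, we obtain
\[
H^k_G(J \times P) = H^k_G(J) \oplus \widetilde{H}^{k-1}(Z) \qquad (k \leq d),
\]
and $H^{d+1}_G(J \times P)$ is torsion-free.

Form $M'$ by attaching $\widehat{\Z}^d \times Z'$ to $J \times P$, along an orbit map $\widehat{\Z}^d \times * \to J \times *$. The suspension of $\widehat{\Z}^d$ is connected, and its cohomology groups of positive degree are rational vector spaces. Since $\widetilde{H}^*(Z')$ is torsion, it follows that $H^*_G(M',J \times P) = \widetilde{H}^*(Z')$. This is a direct summand of $H^*_G(M')$, as $M'$ retracts equivariantly onto $J \times P$. Finally, let $M = M' \times S^{2d+1}$, where $G$ acts freely on the sphere through an injective homomorphism to the unit complex scalars. This changes no cohomology in degrees up to $d+1$. So $M$ has the groups in the statement for $k < d$, while $H^d_G(M) = E_0 \oplus A_d$ and $H^{d+1}_G(M)$ is torsion-free.

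We check that $M$ is admissible. Every element of $E_0 \oplus A_d$ has a multiple in $\Z[1]$, and $[1]$ is a product of classes of degree one. The spaces $J$ and $S^{2d+1}$ are connected and equicontinuous, hence uniformly connected. Moving only the $Z$-coordinate joins any point of $P$ to $*$ by chains of the required kind, and moving the $Z'$-coordinate joins the attached points to $J \times *$. So $M$ is uniformly connected. Equicontinuous actions have zero entropy, as do smooth actions of $\Z^d$ on closed manifolds when $d \geq 2$. This property passes to products, factors, finite unions and inverse limits, and hence to $M$. Replacing $W$ by $W_s$ exhibits $M$ as an inverse limit of free actions on finite-dimensional spaces. Such actions have the small boundary property \cite[Section 3]{Sza}, which passes to inverse limits.

The simple ordered group $D \oplus A_d$ is compatible with $M$, since $D/E_0$ is torsion-free. The result follows from Theorem \ref{thm: engine}.
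\end{proof}

\begin{corollary} \label{cor: OE}
For every $d \geq 2$, each minimal homeomorphism of the Cantor set is orbit equivalent to a free minimal $\Z^d$-subshift with the same ordered group of coinvariants.
\end{corollary}

\begin{proof}
The coinvariants form a non-cyclic simple dimension group \cite{HPS}, which we realise by Theorem \ref{thm: realisation}. By \cite{GMPS}, free minimal Cantor actions of $\Z^d$ and $\Z^{d'}$ are orbit equivalent exactly when their coinvariants, modulo the classes with zero integral for all invariant measures, are isomorphic as ordered groups with unit.
\end{proof}

\begin{remark}
Conversely, every free minimal Cantor $\Z^d$-system is orbit equivalent to a minimal homeomorphism \cite{GMPS}. So the orbit equivalence classes of such systems are the same in every dimension.
\end{remark}

\begin{corollary} \label{cor: fg}
Finitely generated abelian groups $H^1, \ldots, H^d$, with $H^1$ of rank $d$, are the cohomology groups of a $d$-dimensional tiling space if and only if $H^1 \cong \Z^d$, each $H^k$ has rank at least $\binom{d}{k}$, and $H^d$ has rank at least two.
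\end{corollary}

\begin{proof}
First cohomology is torsion-free, and the cohomology of the torus injects. The patch frequencies generate a dense subgroup of $\R$ which is a quotient of $H^d$. This proves necessity. For sufficiency, take $D$ to be a dense subgroup of $\R$ which is free of the required rank.
\end{proof}

\begin{corollary} \label{cor: K}
Let $d \geq 3$. Finitely generated abelian groups $K_0$ and $K_1$ are the $K$-groups of $C(\Om) \rtimes \R^d$ for some tiling space $\Om$ if and only if $\operatorname{rank} K_0 > 2^{d-1}$ and $\operatorname{rank} K_1 \geq 2^{d-1}$.
\end{corollary}

\begin{proof}
By Connes' Thom isomorphism, $K_i \cong K^{i+d}(\Om)$; see \cite{AP}. The Chern character shows that the rank of $K_i$ is the sum of the $b_k$ with $k \equiv i+d$ modulo $2$. If $K_0$ is finitely generated then so is its image under a trace, which contains the patch frequencies. Hence $b_d \geq 2$, and necessity follows.

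Conversely, apply Theorem \ref{thm: realisation} with $A_k = 0$ for $k < d-1$. All classes of degree at most $d-2$ come from the torus, so the Atiyah--Hirzebruch spectral sequence degenerates. These groups are free, so the extensions split. Thus $K_0 \cong D \oplus A_d \oplus \Z^{2^{d-1}-1}$ and $K_1 \cong A_{d-1} \oplus \Z^{2^{d-1}}$, and $D$ may be free of any finite rank greater than one.
\end{proof}

\section{The first Betti number} \label{sec: degree one}

We now show that $H^1$ is controlled by $H^2$. The idea is that, when $H^2$ is small, many $1$-cocycles can be integrated repeatedly with bounded error. In dimensions two and above the resulting equations are overdetermined, and they force the cocycle to be bounded.

For a function $f$ on $G$, write $\Delta_k f$ for its forward difference in the $k$th direction and $\Delta^a = \Delta_1^{a_1} \cdots \Delta_d^{a_d}$. If $a_1 + \cdots + a_d = n$, we call $\Delta^a f$ an {\bf $n$th difference}.

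\begin{lemma} \label{lem: differences}
Let $n \geq 2$, and suppose that each $n$th difference of $f \colon G \to \R$ is a sum of $n$th differences of bounded functions. Then $\Delta_1 f$ is the sum of a polynomial and a bounded function.
\end{lemma}

\begin{proof}
For $\rho = 1, 2, 4, \ldots$, let $h_\rho$ denote the convolution of a function $h$ with $n$ copies of the uniform probability on $\{0,\ldots,\rho-1\}^d$. If $h$ is bounded, the $n$th differences of $h_\rho$ are $O(\rho^{-n})$. So for $g = \Delta_1 f$ and $m = n-1$, all $m$th differences of $g_\rho$ are uniformly $O(\rho^{-m-1})$.

Suppose that this estimate holds for some $m \geq 1$, and let $h$ be an $(m-1)$th difference of $g$. The function $h_{2\rho}$ is an average of translates of $h_\rho$ by vectors of length $O(\rho)$, so $h_{2\rho} - h_\rho = O(\rho^{-m})$. Hence $h_\rho$ converges uniformly, with error $O(\rho^{-m})$, and its limit is constant. Subtract from $g$ a polynomial of degree at most $m-1$ having these constants as its $(m-1)$th differences. The estimate then holds for $m-1$. On reaching $m = 0$, take $\rho = 1$.
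\end{proof}

\begin{theorem} \label{thm: inequality}
The Betti numbers of every tiling space of dimension $d \geq 2$ satisfy
\[
b_1 - d \leq 2 \left( b_2 - \tbinom{d}{2} \right).
\]
In particular, if $H^2$ has finite rank then so does $H^1$.
\end{theorem}

\begin{proof}
We may assume that the space is the suspension of a minimal subshift $\Sigma$ and that $b_2$ is finite. Let $\mc{V} = C(\Sigma,\Q)/\Q$ and $\mc{H}^k = H^k(G;\mc{V})$. The cohomology of the torus injects, so $\mc{H}^k$ has dimension $h_k = b_k - \binom{d}{k}$. Fix an invariant measure, and regard elements of $\mc{V}$ as real functions of mean zero. Let $\mc{B} \subseteq \mc{H}^1$ consist of the classes of cocycles $\xi$ for which $\xi(v)(\sigma)$ is bounded over $v \in G$ and $\sigma \in \Sigma$.

Write $dx_1, \ldots, dx_d$ for the standard basis of $H^1(G;\Z)$. We first claim that $a \mapsto (dx_1 \cup a, dx_2 \cup a)$ is injective on $\mc{B}$. If both products vanish, applying the integral $\mc{V} \to \R/\Q$ shows that the image of $a$ in $H^1(G;\R/\Q)$ is zero. So the mean zero cocycle representing $a$ is rational, and a multiple of it is integral and bounded. By the Gottschalk--Hedlund theorem \cite{GH}, that multiple is the coboundary of a continuous real function. This function is invariant modulo $\Z$, and hence constant modulo $\Z$. Thus $a = 0$, as claimed. It follows that $\mc{B}$ is finite-dimensional, and has a subspace $\mc{B}'$ of at least half its dimension on which multiplication by one of $dx_1$, $dx_2$ is injective.

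Let $\mm$ be the ideal $(t_1,t_2)$ of $\Q[t_1,t_2]$, and put $t_k = 0$ for $k > 2$. Let $R_j = \mm^j/\mm^{j+1}$, which has dimension $j+1$. Let the $k$th generator of $G$ act on each $\mm^j/\mm^c$ by $(1+t_k)^{-1}$. For $c > j$, let $\mc{Z}_j^c$ be the image of
\[
H^1(G;\mc{V} \otimes \mm^j/\mm^c) \to \mc{H}^1 \otimes R_j.
\]
We next claim that $\mc{Z}_j^{j+3} \subseteq \mc{B} \otimes R_j$. Take a cocycle $\xi$ with values in $\mc{V} \otimes \mm^j/\mm^{j+3}$, fix $\sigma \in \Sigma$, and put $U(v) = \prod_k (1+t_k)^{v_k} \cdot \xi(v)(\sigma)$. By the cocycle identity, $\Delta_k U - t_k U$ is bounded. In homogeneous components,
\begin{equation} \label{eq: system}
\Delta_k U_j = O(1), \qquad \Delta_k U_{j+1} = t_k U_j + O(1), \qquad \Delta_k U_{j+2} = t_k U_{j+1} + O(1).
\end{equation}
Put $f = U_{j+1}$ and $n = j+2$. By the last equation, $t_k \Delta_l f - t_l \Delta_k f$ is a sum of first differences of bounded functions. Write $\equiv$ for equality modulo sums of $n$th differences of bounded functions. Exchanging one difference at a time gives
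\[
t_1^n \Delta^a f \equiv t^a \Delta_1^n f
\]
for every $n$th difference $\Delta^a$. In particular, $t_1^n \Delta_2^n f \equiv t_2^n \Delta_1^n f$. The values of $f$ have degree $n-1$, so the two sides share no monomial. Hence $\Delta_1^n f \equiv 0$, and therefore every $\Delta^a f \equiv 0$. By Lemma \ref{lem: differences} and \eqref{eq: system}, each coefficient of $U_j$ is the sum of a linear function of $v$ and a bounded one. These coefficients are the values at $\sigma$ of the components of the image of $\xi$ in $\mc{V} \otimes R_j$. By minimality, each such cocycle differs from a linear function by a uniformly bounded one. The linear function vanishes, since the cocycle has mean zero. This proves the claim.

The connecting map $\mc{H}^1 \otimes R_j \to \mc{H}^2 \otimes R_{j+1}$ of $\mm^j/\mm^{j+2}$ is, up to sign, multiplication by $t_1 dx_1 + t_2 dx_2$. It vanishes on $\mc{Z}_j^{j+3}$. It is injective on $\mc{B}' \otimes R_j$, as one sees from the highest power of the appropriate $t_i$. Hence, for $c \geq j+3$,
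\begin{equation} \label{eq: lower}
\operatorname{codim} \mc{Z}_j^c \geq (h_1 - \dim \mc{B} + \dim \mc{B}')(j+1) \geq \tfrac{1}{2} h_1 (j+1).
\end{equation}
On the other hand, fix $c$ and let $n_j = \dim H^2(G;\mc{V} \otimes \mm^j/\mm^c)$, which is finite. The long exact sequence for $\mm^{j+1}/\mm^c \subset \mm^j/\mm^c$ gives
\[
\operatorname{codim} \mc{Z}_j^c \leq n_{j+1} - n_j + h_2 (j+1).
\]
Sum over $0 \leq j < c$, using $n_c = 0$, and compare with \eqref{eq: lower}. We find that $\frac{1}{2} h_1 (c-2)(c-1) \leq h_2 \, c(c+1)$. Letting $c \to \infty$ gives $h_1 \leq 2h_2$.
\end{proof}

\begin{theorem} \label{thm: planar}
Integers $b_1$ and $b_2$ are the Betti numbers of a planar tiling space if and only if $2 \leq b_1 \leq 2b_2$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{thm: inequality} and the map to the torus. Conversely, choose a number field $D \subset \R$ of degree $b_2$, and a rational subspace $H$ of dimension $b_1$ with $\Q^2 \subseteq H \subseteq D^2$. Let $E \subseteq D$ be the image of the determinant $\bigwedge^2 H \to D$. Let $\lie$ be the graded rational Lie algebra generated by $H^*$ in weight one, subject to the quadratic relations $E^* \subseteq \bigwedge^2 H^*$. The two coordinate maps $H \to \R$ are elements $V_1, V_2 \in H^* \otimes \R$. Their wedge product is the determinant, which lies in $E^* \otimes \R$, so they commute in $\lie \otimes \R$.

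Let $\mc{N}_s$ be the simply connected Lie group of $(\lie/\lie_{>s}) \otimes \R$. Inductively choose lattices $\Gamma_s$ of rational points in $\mc{N}_s$, such that $\Gamma_{s+1}$ maps into $\Gamma_s$ and each finite index subgroup of $\Gamma_s$ contains the image of a later lattice. We also require $\Z^2 \subset H$ to take integer values on $\Gamma_1$. Then $\R^2$ acts on $P = \varprojlim \mc{N}_s/\Gamma_s$ through $V_1$ and $V_2$, and $\Z^2 \subset H$ defines an equivariant map $P \to \T^2$. So $P$ is the suspension of the fibre $M$ over zero.

The action is free, because the images of the $\Gamma_s$ in $\Gamma_1$ have trivial intersection. No non-zero element of $H$ vanishes on a generic combination of $V_1$ and $V_2$. The corresponding nilflows are therefore minimal and uniquely ergodic \cite{AGH}, and hence so is $M$. It has zero entropy, being an inverse limit of smooth $\Z^2$-actions. Unique ergodicity gives the small boundary property, since all but countably many spheres about a point are null.

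A class of positive degree in $H^*(\Gamma_s;\Z/p)$ comes from the pro-$p$ completion, so it vanishes on a subgroup of finite index. Thus $H^k(P)$ is a rational vector space for $k > 0$. As in Lemma \ref{lem: nil}, it is the graded dual of $H_k(\lie)$. Hopf's formula gives $H^1(P) = H$ and $H^2(P) = E$, with cup product the determinant. So $M$ is admissible. Classes in $H$ are represented by invariant $1$-forms, which are constant on the vector fields generating the action. Hence $\tau$ is the inclusion $E \subset \R$, and $D$, with the order from $\R$, is compatible with $M$. Theorem \ref{thm: engine} yields a tiling space with $H^1 = H$ and $H^2 = D$.
\end{proof}

\section{Examples} \label{sec: examples}

We end with three instances of the results above.

\begin{example}
Let $\alpha$ be irrational, and take $D = \Z + \alpha\Z$ with all $A_k = 0$. The space $M$ may simply be the sphere $S^{2d+1}$, rotated by scalars. We obtain a uniquely ergodic tiling space whose cohomology is that of $\T^d$ together with one further copy of $\Z$ in degree $d$. By the argument of Corollary \ref{cor: fg}, no tiling space has smaller finitely generated cohomology. In the plane the groups are $\Z$, $\Z^2$ and $\Z^2$. Taking $D = \Q$ instead gives an aperiodic tiling with exactly the rational cohomology of a periodic one. \qed
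\end{example}

\begin{example}
Above degree one, the groups in different degrees need not be related. For instance, there is a tiling space of dimension three with
\[
H^1 = \Z^3, \qquad H^2 = \Z^3 \oplus \Z[1/2] \oplus \Z/7, \qquad H^3 = \Z[1/3] \oplus \Q/\Z.
\]
In contrast, Theorem \ref{thm: inequality} shows that no tiling space of dimension three has $H^1 = \Z^4$ and $H^2 = \Z^3$, whatever its top group. \qed
\end{example}

\begin{example}
In the proof of Theorem \ref{thm: planar}, take $D = \Q(\sqrt{2})$ and $H = D^2$. The resulting planar tiling space has $b_1 = 4$ and $b_2 = 2$. It attains equality in Theorem \ref{thm: inequality} and has Euler characteristic $-1$. Number fields of higher degree give planar tiling spaces with every negative Euler characteristic. \qed
\end{example}

\end{document}
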